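\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Homotopy classification of four-dimensional toric orbifolds]
{A short proof of the homotopy classification of four-dimensional toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R18, 55P15; Secondary 55Q15}
\keywords{toric orbifold, cohomological rigidity, Moore space}

\begin{abstract}
We observe that the top cell of a $4$-dimensional toric orbifold $X$ can be attached by a map divisible by the order of $H^3(X)$. This gives a short proof of the theorem of Fu, So and Song that the odd torsion of $X$ splits off as a Moore space. As an application, the integral cohomology ring of $X$ determines its homotopy type, even in the presence of $2$-torsion.
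\end{abstract}

\maketitle

\section{Introduction}

The cohomological rigidity problem of toric topology~\cite{MaSu} asks how much of a space with a torus action can be recovered from its integral cohomology ring. For the toric orbifolds of Davis and Januszkiewicz~\cite{DJ}, the homeomorphism type is too much to hope for, as weighted projective spaces show. The ring does, however, determine the homotopy type of a weighted projective space~\cite{BFNR}. This led Fu, So and Song~\cite{FSS} to the following question.

\begin{question}\label{ques}
Does the graded integral cohomology ring distinguish the homotopy types of toric orbifolds?
\end{question}

By recent work of Fu, Gong, Ivanov and Li~\cite{FGIL}, the answer is negative from real dimension $8$ on, already for manifolds. We are concerned with dimension $4$. Throughout, cohomology is integral, ring isomorphisms are graded, and $C_f$ is the mapping cone of a map~$f$. For $k\geq1$ we write $P^3(k)=S^2\cup_k e^3$ for the Moore space, so that $P^3(1)$ is contractible. The third cohomology group of a $4$-dimensional toric orbifold is finite cyclic~\cite{Fis,Jor,KMZ}. Our aim is a short proof of the main theorem of~\cite{FSS}, which splits off its odd part.

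\begin{thm}[{\cite[Theorem 1.1]{FSS}}]\label{thm_split}
Suppose that a $4$-dimensional toric orbifold $X$ has $H^3(X)\cong\Z_m$, where $m=2^sq$ with $s\geq0$ and $q>1$ odd. Then
\[
X\simeq \hat X\vee P^3(q)
\]
for a simply connected $4$-dimensional CW-complex $\hat X$ such that $H^3(\hat X)\cong\Z_{2^s}$ and $H^i(\hat X)\cong H^i(X)$ in all other degrees.
\end{thm}

The same argument answers Question~\ref{ques} in dimension $4$. The next statement is \cite[Theorem 1.2]{FSS} when $H^3$ has odd order, and one further lemma removes that hypothesis.

\begin{thm}\label{thm_rigid}
Two $4$-dimensional toric orbifolds $X$ and $X'$ have the same homotopy type exactly when the rings $H^*(X)$ and $H^*(X')$ are isomorphic.
\end{thm}

The proof in~\cite{FSS} translates the splitting into a system of congruences for mod-$m$ cup products. It solves the system one odd prime at a time, by localizing and decomposing the suspension of a lens space at a well-chosen vertex. We argue instead that $X$ is, up to homotopy, the mapping cone of a map from $\Sigma T^2$ to a wedge of $2$-spheres. In suitable coordinates this map factors through the suspension of $(t_1,t_2)\mapsto(t_1^m,t_2)$. The attaching map of the $4$-cell is therefore a multiple of $m$, and multiplication by $m$ kills all of its components that involve $P^3(q)$. The proof of Theorem~\ref{thm_split} uses no localization, no cup products and no computation of $\pi_3$ of a Moore space. Beyond basic homotopy theory, it needs only the classical description of $\pi_3$ of a wedge of $2$-spheres.

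Several ingredients have precedents. Cell structures coming from the product of a polytope and a torus are standard for toric varieties; see~\cite{Fis,Jor,Fr}. Power maps in the torus coordinates are used in~\cite{BFNR} and, as rescaling morphisms, in~\cite{FSS2}. The products $a_ib_i$ in Lemma~\ref{lem_even} appear as cup squares in~\cite{FSS2}, for orbifolds with a smooth vertex. Section~\ref{sec_cup} is the classical argument of Whitehead and Milnor; see~\cite{Wh49} and \cite[Chapter V]{MH}. At the prime $2$, So~\cite{So} has studied the Steenrod operations of these orbifolds. We also recall a preprint of Cutler and So~\cite{CS} showing that a refined notion of cohomology isomorphism leaves at most two homotopy types. We have not been able to consult these last two papers, and nothing below depends on them.

The paper has the following plan. Section~\ref{sec_cone} presents $X$ as a mapping cone, and Section~\ref{sec_attach} studies the attaching map of its $4$-cell. Section~\ref{sec_cup} relates this map to cup products. Both theorems are proved in Section~\ref{sec_proof}. For Theorem~\ref{thm_split}, the reader may skip Subsection~\ref{sub_even} and Section~\ref{sec_cup}.

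\section{Toric orbifolds as mapping cones}\label{sec_cone}

We use the constructive definition of a toric orbifold, as in \cite[Section 2]{FSS}. The data are a polygon $P$ with edges $E_1,\dots,E_{n+2}$ in cyclic order, where $n\geq0$, and primitive vectors $\xi_1,\dots,\xi_{n+2}\in\Z^2=\mathrm{Hom}(S^1,T^2)$. The vectors of adjacent edges must be linearly independent. Writing $S^1_{\xi_i}\subset T^2$ for the image of $\xi_i$, one sets
\[
X=P\times T^2/_\sim,
\]
where the torus over an interior point of $E_i$ is divided by $S^1_{\xi_i}$, and the torus over each vertex is collapsed to a point.

An automorphism of $T^2$ does not change the homeomorphism type of $X$, so we may assume $\xi_1=(1,0)$. Let $m$ be the greatest common divisor of the second coordinates of the~$\xi_i$. It is positive because $\xi_1$ and $\xi_2$ are independent. Then
\begin{equation}\label{eq_xi}
\xi_i=(a_i,mb_i),\qquad (a_1,b_1)=(1,0),\qquad \gcd(b_2,\dots,b_{n+2})=1.
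\end{equation}
Proposition~\ref{prop_div} will show that this $m$ is the order of $H^3(X)$. Since $\xi_i$ is primitive, the character
\[
\chi_i\colon T^2\to S^1,\qquad \chi_i(t_1,t_2)=t_1^{-mb_i}t_2^{a_i},
\]
is surjective with kernel $S^1_{\xi_i}$.

Let $\Sigma$ denote reduced suspension. Put $W=\bigvee_{i=1}^{n+2}S^2_i$, where $S^2_i=\Sigma S^1$, and let $\iota_i\colon S^2_i\to W$ be the inclusion. Define
\begin{equation}\label{eq_phi}
\phi=\iota_1\circ\Sigma\chi_1+\dots+\iota_{n+2}\circ\Sigma\chi_{n+2}\colon\ \Sigma T^2\longrightarrow W,
\end{equation}
where the sum is concatenation in the suspension coordinate, in the given order.

\begin{lemma}\label{lem_cone}
There is a homotopy equivalence $X\simeq C_\phi$.
\end{lemma}

\begin{proof}
Let $Z$ be the part of $X$ over $\partial P$. The character $\chi_i$ identifies the part over $E_i$ with the unreduced suspension of $S^1$, a $2$-sphere in which $E_i\times\{1\}$ is a meridian. So $Z$ is a $2$-dimensional CW-complex with $1$-skeleton $\partial P\times\{1\}$, and $Z/(\partial P\times\{1\})=W$. The space $X$ is obtained from $Z$ by attaching $P\times T^2$ along the quotient map $\partial P\times T^2\to Z$, which is cellular for the product cell structure. Hence $P\times\{1\}$ is a contractible subcomplex, and $X\simeq X/(P\times\{1\})$.

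Base $P$ at the initial vertex of $E_1$. The torus over this vertex is already collapsed in $X$, so $X/(P\times\{1\})$ is obtained from $W$ by attaching $P\wedge T^2$ along $\partial P\wedge T^2$. As $P$ is a disk, $\partial P\wedge T^2$ is $\Sigma T^2$ and $P\wedge T^2$ is its reduced cone. For $p\in E_i$, the attaching map sends $p\wedge t$ to $p\wedge\chi_i(t)\in(E_i/\partial E_i)\wedge S^1=S^2_i$. This is the map $\phi$.
\end{proof}

\section{The attaching map of the $4$-cell}\label{sec_attach}

\subsection{Divisibility}

We first recall the usual splitting of $\Sigma T^2$. Let $j_1,j_2\colon S^2\to\Sigma T^2$ be the suspended inclusions of the coordinate circles. Taking $\theta\in[0,\pi/2]$ as the suspension coordinate and $S^3\subset\C^2$, define
\[
\mu\colon S^3\to\Sigma T^2,\qquad \mu(t_1\cos\theta,\,t_2\sin\theta)=[\theta,(t_1,t_2)].
\]
The classes of $j_1$ and $j_2$ form a basis of $H_2(\Sigma T^2)$. The class of $\mu$ generates $H_3(\Sigma T^2)$, because $\mu$ is a homeomorphism over the open $3$-cell. By Whitehead's theorem,
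\[
(j_1,j_2,\mu)\colon S^2\vee S^2\vee S^3\longrightarrow\Sigma T^2
\]
is a homotopy equivalence. For the power map $p_{k,l}(t_1,t_2)=(t_1^k,t_2^l)$ we have
\begin{equation}\label{eq_power}
\Sigma p_{k,l}\circ j_1=k\,j_1,\qquad \Sigma p_{k,l}\circ j_2=l\,j_2,\qquad \Sigma p_{k,l}\circ\mu=kl\,\mu
\end{equation}
in $\pi_*(\Sigma T^2)$. The last equation holds because $\Sigma p_{k,l}\circ\mu$ is $\mu$ precomposed with the self-map $(t_1\cos\theta,t_2\sin\theta)\mapsto(t_1^k\cos\theta,t_2^l\sin\theta)$ of $S^3$, which has degree $kl$.

Now define $\phi'\colon\Sigma T^2\to W$ by formula~\eqref{eq_phi}, with $\chi_i$ replaced by $\chi'_i(t_1,t_2)=t_1^{-b_i}t_2^{a_i}$. Since $\chi_i=\chi_i'\circ p_{m,1}$ for every $i$, we obtain the factorization on which the proof rests:
\begin{equation}\label{eq_factor}
\phi=\phi'\circ\Sigma p_{m,1}.
\end{equation}
Put
\[
\alpha=\phi'\circ j_1=-\sum_i b_i\iota_i,\qquad \beta=\phi'\circ j_2=\sum_i a_i\iota_i,\qquad \gamma=\phi'\circ\mu\in\pi_3(W).
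\]
By~\eqref{eq_xi}, the classes $\beta,\iota_2,\dots,\iota_{n+2}$ form a basis of $\pi_2(W)$, and $\alpha$ is a primitive element of the span of $\iota_2,\dots,\iota_{n+2}$. So $\pi_2(W)$ has a basis $x_1,\dots,x_n,\alpha,\beta$. We use it to identify $W$, up to homotopy equivalence, with
\[
V\vee S^2_\alpha\vee S^2_\beta,\qquad\text{where } V=\bigvee_{j=1}^nS^2.
\]
Let $Y=V\vee P^3(m)$ and let $\nu\in\pi_2(Y)$ be the inclusion of the bottom sphere of $P^3(m)$, so that $m\nu=0$. Let $\rho\colon W\to Y$ be the identity on $V$, the map $\nu$ on $S^2_\alpha$, and constant on $S^2_\beta$.

\begin{prop}\label{prop_div}
We have $X\simeq C_f$ for $f=m\,\rho_*(\gamma)\in\pi_3(Y)$. In particular, $H^2(X)\cong\Z^n$, $H^3(X)\cong\Z_m$ and $H^4(X)\cong\Z$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_cone}, \eqref{eq_power} and~\eqref{eq_factor}, the space $X$ is homotopy equivalent to the mapping cone of
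\[
\phi\circ(j_1,j_2,\mu)\simeq(m\alpha,\ \beta,\ m\gamma)\colon S^2\vee S^2\vee S^3\longrightarrow V\vee S^2_\alpha\vee S^2_\beta.
\]
The first $3$-cell turns $S^2_\alpha$ into $P^3(m)$. The second turns $S^2_\beta$ into a disk, which we collapse. What remains is $Y$ with a $4$-cell attached by $m\,\rho_*(\gamma)$. This map lands in the $2$-skeleton, so the cohomology groups can be read off from the cells.
\end{proof}

\subsection{Hopf maps and Whitehead products}

Let $\eta$ be the generator of $\pi_3(S^2)$ for which $[\mathrm{id},\mathrm{id}]=2\eta$; up to sign it is the Hopf map. For a class $x\in\pi_2$ we abbreviate $x\circ\eta$ to $x\eta$. We need two classical facts, for which see~\cite{Wh50}, \cite[Chapter 1]{Bau} and \cite[Example 4.52]{Hat}.

\begin{enumerate}
\item[(A)] In any space, the Whitehead product $\pi_2\times\pi_2\to\pi_3$ is symmetric and bilinear, and
\[
(x+y)\eta=x\eta+y\eta+[x,y],\qquad [x,x]=2(x\eta),\qquad (kx)\eta=k^2(x\eta)\quad(k\in\Z).
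\]
\item[(B)] If $y_1,\dots,y_r$ is a basis of $\pi_2$ of a finite wedge of $2$-spheres, then $\pi_3$ of that wedge is free abelian on the classes $y_j\eta$ and the classes $[y_j,y_k]$ with $j<k$.
\end{enumerate}

Since $V$ is a retract of $Y$, we regard $\pi_3(V)$ as a subgroup of $\pi_3(Y)$. Set
\[
\tau=m(\nu\eta)\in\pi_3(Y).
\]
Expand $\gamma$ by (B) with respect to $x_1,\dots,x_n,\alpha,\beta$, and let $c\in\Z$ be the coefficient of $\alpha\eta$.

\begin{lemma}\label{lem_form}
We have $f=g+c\tau$ for some $g\in\pi_3(V)$. Moreover $2\tau=0$, and $\tau=m\big((k\nu)\eta\big)$ for every odd integer $k$.
\end{lemma}

\begin{proof}
Apply $m\rho_*$ to the expansion of $\gamma$. The terms involving $\beta$ vanish because $\rho_*\beta=0$. The terms $[x_j,\alpha]$ vanish because $m[x_j,\nu]=[x_j,m\nu]=0$. The terms involving only $x_1,\dots,x_n$ give an element $g\in\pi_3(V)$, and the one remaining term gives $c\tau$.

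By (A), $2\tau=m[\nu,\nu]=[m\nu,\nu]=0$. For odd $k$ it follows that $\tau=k^2\tau=m\big((k\nu)\eta\big)$.
\end{proof}

\subsection{The case of even $m$}\label{sub_even}

The next lemma serves only to allow $2$-torsion in Theorem~\ref{thm_rigid}.

\begin{lemma}\label{lem_even}
If $m$ is even, then $c$ is odd.
\end{lemma}

\begin{proof}
Let $\chi(t_1,t_2)=t_1^{-1}t_2$. The map $\Sigma\chi\circ\mu$ sends $(t_1\cos\theta,t_2\sin\theta)$ to $[\theta,t_1^{-1}t_2]$. It is the Hopf map $(z_1,z_2)\mapsto z_2/z_1\in\C\cup\{\infty\}$ followed by the collapse of the arc $[0,\infty]$, so it represents $\pm\eta$. Since $\chi'_i=\chi\circ p_{b_i,a_i}$, equation~\eqref{eq_power} shows that the pinch map $W\to S^2_i$ takes $\gamma$ to
\[
\Sigma\chi'_i\circ\mu=\pm a_ib_i\,\eta.
\]
Let $N\subset\pi_3(W)$ be the subgroup generated by all Whitehead products. Applying (B) to the basis $\iota_1,\dots,\iota_{n+2}$, we get $\gamma\equiv\sum_i\pm a_ib_i(\iota_i\eta)$ modulo $N$.

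By (A), the map $x\mapsto x\eta$ is additive modulo $N$, and $2(x\eta)\in N$. Every $a_i$ is odd, because $(a_i,mb_i)$ is primitive and $m$ is even. Therefore
\[
\gamma\equiv-\sum_i b_i(\iota_i\eta)\equiv\alpha\eta\pmod N.
\]
Finally, expand an element of $N$ with respect to $x_1,\dots,x_n,\alpha,\beta$. By bilinearity, $\alpha\eta$ arises only from $[\alpha,\alpha]=2(\alpha\eta)$, so its coefficient is even. Hence $c$ is odd.
\end{proof}

\section{Cup products and homotopy types}\label{sec_cup}

We keep the notation $Y=V\vee P^3(m)$ and $\tau=m(\nu\eta)$, and note that these depend only on $n$ and $m$.

\begin{prop}\label{prop_cup}
Let $g,g'\in\pi_3(V)$. If $C_{g+\tau}$ and $C_{g'+\tau}$ have isomorphic cohomology rings, then they are homotopy equivalent.
\end{prop}

\begin{proof}
Restriction identifies the second cohomology of either cone with $H^2(V)$. For $u\in H^2(V)$, let $u_j$ be its value on the sphere $x_j$, and let $\bar u\colon V\to S^2$ have degree $u_j$ on that sphere. Write $g=\sum_jc_j(x_j\eta)+\sum_{j<k}c_{jk}[x_j,x_k]$. By (A),
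\[
\bar u\circ g=Q_g(u)\,\eta,\qquad\text{where}\quad Q_g(u)=\sum_jc_ju_j^2+2\sum_{j<k}c_{jk}u_ju_k.
\]
The second formula shows that the function $Q_g$ determines $g$. The first shows that $Q_{w\circ g}(u)=Q_g(w^*u)$ for every map $w\colon V\to V$.

Extend $\bar u$ to $Y$ by the constant map on $P^3(m)$. It then takes $g+\tau$ to $Q_g(u)\eta$, so it extends to a map $C_{g+\tau}\to C_{Q_g(u)\eta}$ of degree one on the $4$-cell. Choose the orientation convention in which $\eta$ has Hopf invariant $1$. Then $Q_g(u)\eta$ has Hopf invariant $Q_g(u)$, and naturality gives
\[
u\cup u=Q_g(u)\,e,
\]
where $e\in H^4(C_{g+\tau})$ is the generator dual to the $4$-cell. The same holds for $g'$, with generator~$e'$.

Let $\Phi\colon H^*(C_{g'+\tau})\to H^*(C_{g+\tau})$ be a ring isomorphism. Then $\Phi(e')=\varepsilon e$ with $\varepsilon=\pm1$. As $V$ is a wedge of $2$-spheres, $\Phi$ is induced in degree $2$ by a homotopy equivalence $w\colon V\to V$. The equation $\Phi(u)\cup\Phi(u)=\Phi(u\cup u)$ now reads $Q_{w\circ g}(u)=\varepsilon Q_{g'}(u)$, so $w\circ g=\varepsilon g'$. Since $2\tau=0$,
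\[
(w\vee\mathrm{id})\circ(g+\tau)=\varepsilon g'+\tau=\varepsilon(g'+\tau).
\]
Thus the two attaching maps differ by homotopy equivalences of $Y$ and of $S^3$, and their cones are homotopy equivalent.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_split}]
By Proposition~\ref{prop_div} and Lemma~\ref{lem_form} with $k=q$, we have $X\simeq C_f$ for
\[
f=g+cm\big((q\nu)\eta\big),\qquad g\in\pi_3(V).
\]
Both $P^3(m)$ and $P^3(2^s)\vee P^3(q)$ are simply connected Moore spaces with second homology $\Z_m$, so we may identify them up to homotopy equivalence \cite[Example 4.34]{Hat}. The class $q\nu$ lies in the first summand of $\pi_2(P^3(m))=\Z_{2^s}\oplus\Z_q$. Hence $f$ factors, up to homotopy, through a map $\hat f\colon S^3\to V\vee P^3(2^s)$, and
\[
X\simeq \hat X\vee P^3(q)\qquad\text{for }\hat X=C_{\hat f}.
\]
The complex $\hat X$ is simply connected and $4$-dimensional. Its cohomology is as stated, because the reduced cohomology of $P^3(q)$ is $\Z_q$, concentrated in degree $3$.
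\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
A homotopy equivalence induces a ring isomorphism. Conversely, suppose $H^*(X)\cong H^*(X')$. By Proposition~\ref{prop_div}, the two orbifolds have the same $n$ and $m$. By Lemma~\ref{lem_form}, $X\simeq C_{g+c\tau}$ and $X'\simeq C_{g'+c'\tau}$, where $g,g'\in\pi_3(V)$ and $2\tau=0$. If $m$ is odd, the same lemma with $k=m$ gives $\tau=0$. If $m$ is even, then $c$ and $c'$ are odd by Lemma~\ref{lem_even}. In both cases $X\simeq C_{g+\tau}$ and $X'\simeq C_{g'+\tau}$, and Proposition~\ref{prop_cup} gives $X\simeq X'$.
\end{proof}

\begin{thebibliography}{BFNR}

\bibitem[BFNR]{BFNR}
A.~Bahri, M.~Franz, D.~Notbohm and N.~Ray, \emph{The classification of weighted projective spaces}, Fund. Math. \textbf{220} (2013), 217--226.

\bibitem[Bau]{Bau}
H.-J.~Baues, \emph{The homotopy category of simply connected $4$-manifolds}, Cambridge University Press, 2003.

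\bibitem[CS]{CS}
T.~Cutler and T.~So, \emph{On the homotopy types of $4$-dimensional toric orbifolds}, preprint (cited from memory).

\bibitem[DJ]{DJ}
M.~W.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[Fis]{Fis}
S.~Fischli, \emph{On toric varieties}, Ph.D. thesis, Universit\"at Bern, 1992.

\bibitem[Fr]{Fr}
M.~Franz, \emph{Describing toric varieties and their equivariant cohomology}, Colloq. Math. \textbf{121} (2010), 1--16.

\bibitem[FGIL]{FGIL}
X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem[FSS1]{FSS}
X.~Fu, T.~So and J.~Song, \emph{The homotopy classification of four-dimensional toric orbifolds}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022); arXiv:2011.13537.

\bibitem[FSS2]{FSS2}
X.~Fu, T.~So and J.~Song, \emph{The integral cohomology rings of four-dimensional toric orbifolds}, arXiv:2304.03936.

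\bibitem[Hat]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Jor]{Jor}
A.~Jordan, \emph{Homology and cohomology of toric varieties}, Ph.D. thesis, Universit\"at Konstanz, 1998.

\bibitem[KMZ]{KMZ}
H.~Kuwata, M.~Masuda and H.~Zeng, \emph{Torsion in the cohomology of torus orbifolds}, Chin. Ann. Math. Ser. B \textbf{38} (2017); arXiv:1604.03138.

\bibitem[MS]{MaSu}
M.~Masuda and D.~Y.~Suh, \emph{Classification problems of toric manifolds via topology}, Toric topology, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 273--286.

\bibitem[MH]{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[So]{So}
T.~So, \emph{Steenrod operations for $4$-dimensional toric orbifolds}, preprint (cited from memory).

\bibitem[Wh1]{Wh49}
J.~H.~C.~Whitehead, \emph{On simply connected, $4$-dimensional polyhedra}, Comment. Math. Helv. \textbf{22} (1949), 48--92.

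\bibitem[Wh2]{Wh50}
J.~H.~C.~Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
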